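\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfj}{\mathsf j}
\DeclareMathOperator{\Op}{Op}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\begin{document}
\title[Strichartz and spectral projection estimates]{Strichartz and Spectral Projection Estimates on Asymptotically Conic Surfaces with Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

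\begin{abstract}
We prove lossless $L^p_tL^q_x$ Strichartz estimates for $p>3$ on asymptotically conic surfaces whose compact part has nonpositive curvature, provided the curvature does not vanish to infinite order along a trapped geodesic. The trapped set need not be hyperbolic, and no pressure or symmetry condition is imposed. The condition on the order of vanishing cannot be removed.

We also determine, up to the endpoint, the range of exponents for which the Stein--Tomas type spectral projection estimate holds on compact subsets of these surfaces.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a connected asymptotically conic surface. We write $M=M_0\cup M_\infty$ with $M_0$ compact and $M_\infty=[A,\infty)\times\partial M$, and suppose that on $M_\infty$
\begin{equation}\label{metric}
g=dr^2+f(r,\theta)^2d\theta^2,\qquad \partial_rf>0,
\end{equation}
where $f/r$ is a positive smooth function of $(r^{-1},\theta)$ up to $r^{-1}=0$. The ends considered by Zhang \cite{Z} have this form, and the conditions of Cardoso and Vodev \cite{CV} hold for large $r$. Let $P=\sqrt{-\Delta_g}$, let $K_g$ be the Gaussian curvature, and let $K\subset S^*M$ be the union of the geodesics which are bounded in both time directions. We study the estimate
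\begin{equation}\label{stri}
\|e^{-it\Delta_g}u_0\|_{L^p_tL^q_x(M\times[0,1])}\le C\|u_0\|_{L^2(M)},\qquad \tfrac1p+\tfrac1q=\tfrac12,\quad p>2 .
\end{equation}

Burq, Guillarmou and Hassell \cite{BGH} obtained \eqref{stri} for hyperbolic trapped sets under a pressure condition. Huang, Sogge, Tao and Zhang \cite{HSTZ} removed that condition on negatively curved even asymptotically hyperbolic surfaces, using the spectral gaps of \cite{BDy,V,T}; see also Wang \cite{W}. Zhang \cite[Theorem 1]{Z} deduced \eqref{stri} in the present setting when $K_g<0$ on $M_0$.

These results depend on uniform hyperbolicity, which fails as soon as $K_g$ vanishes along one trapped geodesic. We call such a geodesic \emph{flat}. On surfaces of revolution, Christianson and Wunsch \cite{CW} showed that a flat geodesic costs a power of the frequency in local smoothing, and Christianson \cite{C} proved Strichartz estimates with loss for data in one angular mode. On the flat cylinder, the case $p=4$ of \eqref{stri} is due to Takaoka and Tzvetkov \cite{TT}.

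We call a trapped geodesic \emph{infinitely flat} if $K_g$ vanishes to infinite order at all of its points.

\begin{theorem}\label{main}
Assume that $K_g\le0$ on $M_0$ and that no trapped geodesic is infinitely flat. Then \eqref{stri} holds for all $p>3$. If no trapped geodesic is flat, it holds for all $p>2$.
\end{theorem}

This contains \cite[Theorem 1]{Z}; the point of the theorem is the first assertion. The flat geodesics may lie inside a fractal trapped set, so that a wave can return to them many times. If $g$ is real analytic on $M_0$, then $K_g\le0$ is the only hypothesis. Indeed, a zero of infinite order would make $M_0$ flat, hence a nontrapping disc by the Gauss--Bonnet theorem. For smooth metrics the second hypothesis is needed.

\begin{theorem}\label{counter}
There is an asymptotically conic surface with $K_g\le0$ and a single trapped geodesic on which \eqref{stri} fails for every $2<p<\infty$.
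\end{theorem}

We do not settle the range $2<p\le3$ in the presence of flat geodesics. As explained at the end of Subsection 3.5, Theorem~\ref{main} for any $p<3$ would imply an estimate for quadratic Weyl sums which, to our knowledge, is open.

Under the hypotheses of Theorem~\ref{main}, the flat geodesics are closed and finite in number. The lowest order of vanishing of $K_g$ along each of them is an even number $2m-2$. Let $m_*$ be the largest such $m$, with $m_*=1$ if there is no flat geodesic. Zhang \cite[Theorem 2]{Z} proved the following bound for $6<q<\infty$ when the ends are asymptotically Euclidean, $K_g\le0$ on $M$, and $K_g<0$ on $M_0$. Flat geodesics change the range of exponents.

\begin{theorem}\label{spec}
Let $M$ be as in Theorem~\ref{main} and $\chi\in C_0^\infty(M)$. For $4m_*+2<q<\infty$, $\la\gg1$ and $0<\delta\le1$,
\begin{equation}\label{specest}
\|\chi\mathbf 1_{[\la,\la+\delta]}(P)u_0\|_{L^q(M)}\lesssim\la^{\frac12-\frac2q}\delta^{1/2}\|u_0\|_{L^2(M)} .
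\end{equation}
If the ends are asymptotically Euclidean as in \cite{Z}, the cutoff $\chi$ may be omitted. If $\chi=1$ on $M_0$, the estimate fails for $6\le q<4m_*+2$.
\end{theorem}

In Section 2, we prove a smoothing estimate weighted by the local expansion rate of the geodesic flow. It is a fractal uncertainty principle in the spirit of Bourgain and Dyatlov \cite{BDy}, which we obtain from escape functions at scale $\la^{-1/2}$, as in Sj\"ostrand and Zworski \cite{SZ}, and from Beurling's gap theorem. In Section 3, we prove Theorems~\ref{main} and~\ref{counter}. We follow the idea of \cite{BGH} of balancing the loss in smoothing against a long time estimate, which here comes from decoupling. Theorem~\ref{spec} is proved in Section 4.

\begin{notation}
We put $h=\la^{-1}$, $L=\log\la$, $P_h=-\frac12h^2\Delta_g$ and $U(t)=e^{-itP_h/h}$. Operators act on half-densities, and $\Op$ is the semiclassical Weyl quantization. The constants $c,C>0$ and those implicit in $\lesssim$ and $\sim$ do not depend on $\la$. Standard semiclassical facts can be found in \cite[Appendix E]{DZ}.
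\end{notation}

\section{Smoothing estimates}
\subsection{The geodesic flow}
Choose $A_0<A$ such that \eqref{metric} persists for $r\ge A_0$, and put $\mathcal C=\{A_0<r<A\}\subset M_0$. A geodesic which crosses a level set of $r$ outward escapes to infinity. Let $\varphi_t$ be the geodesic flow, $H$ its generator, and $Z\subset K$ the union of the flat orbits. For related dynamical estimates, see \cite{GW,LMM}.

\begin{lemma}
The set $Z$ is a finite union of closed orbits.
\end{lemma}
\begin{proof}
Since $Z$ is compact, we would otherwise find flat geodesics $\gamma_n\ne\gamma$ in the universal cover of $M_0$ with $\gamma_n\to\gamma$ locally uniformly. Each $\gamma_n$ meets $\gamma$ at most once. Thus, for all but countably many $t$, zeros of $K_g$ accumulate at $\gamma(t)$ along the normal to $\gamma$. Then $\gamma$ is infinitely flat.
\end{proof}

By Scott's theorem \cite{Sc}, $M$ has a finite orientable cover on which every flat geodesic is simple. Upper bounds on the cover imply those on $M$, so we assume that $M$ has this property. To lighten the notation, we write as if each flat geodesic had length $2\pi$. In Fermi coordinates,
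\[
g=dy^2+F^2d\theta^2,\qquad F^{-2}=1-k(\theta)y^{2m}+O(y^{2m+1}),
\]
where $m\ge2$ and $k\ge0$ has mean $\bar k>0$. Let $(\eta,\sigma)$ be dual to $(y,\theta)$, with $\sigma=1$ on the orbit. Near the orbit, define on $S^*M\setminus Z$
\begin{gather*}
\vr=(\eta^2+\bar ky^{2m})^{1/2m},\quad e=\frac{\eta^2-\bar ky^{2m}}{\vr^{2m}},\quad\kappa=\vr^{m-1},\quad\ell=\vr^{\frac{m+1}2},\\
g_1=d\theta^2+\vr^{-2}dy^2+\vr^{-2m}d\eta^2 .
\end{gather*}
Extend $g_1$ smoothly, and extend $\vr,\kappa,\ell$ to positive functions equal to $1$ away from $Z$. In this section, $\nabla$ is measured in $g_1$. The \emph{$\tau$-length} of an orbit segment is $\int\kappa\,dt$, and $\psi_\tau$ is the flow of $\kappa^{-1}H$.

Where $\vr\sim R$, we have $H=\partial_\theta+\kappa V$, and $V$ has bounded derivatives in the coordinates $(\theta,y/R,\eta/R^m)$. Hence $\varphi_t$ has bounded derivatives of all orders along segments of bounded $\tau$-length. By averaging in $\theta$, as $R\to0$ the rescaled motion of $(y,\eta)$ on such segments converges in $C^1$ to the \emph{model flow}, with Hamiltonian $q_0=\frac12(\eta^2-\bar ky^{2m})$.

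Consider a segment in $S^*M_0\setminus Z$ from $z$ to $z'=\varphi_tz$, of $\tau$-length $\tau$. Primes denote values at $z'$. Let $\cJ$ be the norm of the propagator of $\ddot J=-K_gJ$ with respect to the norms $(\kappa J^2+\kappa^{-1}\dot J^2)^{1/2}$. Let $\sfj=J(t)$ for the solution with $J(0)=0$, $\dot J(0)=1$. Let $D=D(z,t)$ be the Hilbert--Schmidt norm of $d\varphi_t(z)$ in $g_1$.

\begin{lemma}\label{dyn}
\textup{(a)} $\cJ$ is multiplicative up to constants, and $e^{c\tau}\lesssim\cJ\lesssim e^{C\tau}$. The cone $J\dot J\ge0$ is invariant and is contracted exponentially in $\tau$. Its vectors are stretched by a factor $\sim\cJ$.

\textup{(b)} $\cJ\gtrsim e^{c\tau}\max(\ell/\ell',\ell'/\ell)$ and $\sfj\gtrsim e^{c\tau}t$.

\textup{(c)} There are $e_*,\vr_*>0$ and $1<a<3$ such that $\cJ\lesssim(\ell'/\ell)^a$ for segments in
\[
\cO=\{\vr<\vr_*,\ y\eta>0,\ |e|<e_*\}.
\]
Along the backward orbit of a point of $\{\vr<\vr_*\}\setminus\cO$, the function $\vr$ grows exponentially in $\tau$, up to a constant, until it reaches $\vr_*$.

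\textup{(d)} $D\sim\cJ\ell/\ell'$, and $|\nabla^k\varphi_t|+|\nabla^k\log D|\lesssim_kD^k$ for $k\ge1$. If $v$ is a multiple of $H$, or corresponds to a Jacobi field with $J\dot J\le0$ at time $t$, then $|d\varphi_{t_1}v|\lesssim|v|$ for $0\le t_1\le t$ and $|v\log D|\lesssim(1+\tau)|v|$.
\end{lemma}
\begin{proof}
In the coordinates $(\kappa^{1/2}J,\kappa^{-1/2}\dot J)$, the propagator has determinant one and nonnegative entries. If $\tau$ equals a large constant, all four entries are $\sim1$. The upper bound follows from $|K_g|\lesssim\kappa^2$, and the lower bound from $\int|K_g|\,dt\gtrsim\kappa$. The latter holds by the model flow if the segment comes close to $Z$. Otherwise it holds by compactness, since arbitrarily long flat segments accumulate on $Z$. Products of such matrices satisfy (a).

Modulo the dilations $(y,\eta)\mapsto(Ry,R^m\eta)$, the model flow is a flow on a circle with four fixed points, at which $e=0$. Those with $y\eta>0$ attract and the others repel. Along the attracting ones, $(\dot y,\ddot y)\sim\pm(\vr^m,\vr^{2m-1})$ is a Jacobi field in the cone. So in the model
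\[
\cJ\sim(\ell'/\ell)^{a_m},\qquad a_m=\tfrac{3m-1}{m+1}\in(1,3).
\]
We compare with the model on blocks of large fixed $\tau$-length, taking $e_*$ and then $\vr_*$ small. Each passage through $\{\vr<\vr_*\}$ then consists of an incoming part, a part of bounded $\tau$-length, and an outgoing part contained in $\cO$. On the first and last parts, $\vr$ respectively decreases and increases exponentially, and $\log\cJ=a'|\log(\ell'/\ell)|+O(1)$ with $a'$ as close to $a_m$ as we wish. This gives (c).

Any segment splits into at most two partial passages and a piece with $\ell\sim1$ at both ends. This gives the first bound in (b), and the same bound with $\kappa^{1/2}$ in place of $\ell$. For large $\tau$, we have $\sfj\sim\cJ(\kappa\kappa')^{-1/2}$ and $t\le\tau/\min\kappa$. Splitting the segment where $\kappa$ is smallest gives the second bound. For bounded $\tau$, we use $\sfj\ge t$.

The flow preserves $H$ and the contact plane, on which $g_1\sim\ell^{-2}(\kappa J^2+\kappa^{-1}\dot J^2)$. Hence $D\sim\cJ\ell/\ell'$. Divide the segment into $n\sim1+\tau$ pieces of unit $\tau$-length at times $t_j$. Then $D_j=D(z,t_j)\lesssim e^{-c(n-j)}D$ by (b). For $k\ge2$, the chain rule and induction give $|\nabla^k\varphi_t|\lesssim\sum_j(D/D_j)D_j^k\lesssim D^k$. Similarly, $|\nabla_vd\varphi_t|\lesssim D\sum_j|d\varphi_{t_j}v|$. The bound for $d\varphi_{t_1}v$ follows from (a) and (b) for the reversed flow.
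\end{proof}

\subsection{Mass near a flat geodesic}
The effective Planck constant at a point is $\hbar=h\ell^{-2}$. Around each orbit of $Z$ we have \emph{shells} $\vr\sim\vr_i=2^{-i}$, for $1\ll i\le i_*$, with corresponding values $\kappa_i$ and $\hbar_i$. Here $i_*\sim L$ is the last index with $\hbar_i\le1$, and the last shell is all of $\vr\lesssim\vr_{i_*}$. Notice that $\kappa_i\hbar_i\lesssim\kappa_{i_*}$. Sums over $i$ include all the orbits.

Let $\cB_i$ be the class of operators with symbols $b(y/\vr_i,\eta/\vr_i^m,\theta,\sigma)$, where $b$ is uniformly smooth, supported in $\sigma\sim1$, Schwartz in the first two variables, and $O(\hbar_i^\infty)$ when these lie outside a fixed annulus. The complement of a neighborhood of $Z$ is shell $0$. For it, $\kappa_0=1$, $\hbar_0=h$, and $\cB_0$ consists of the ordinary compactly microlocalized operators away from $Z$. Sequences $B_i\in\cB_i$ are always uniformly bounded in these classes. Fix $R_0$ so large that all our compact sets lie in $r<R_0$, and put $\cA=\{R_0\le r\le R_0+2\}$.

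\begin{proposition}\label{obs}
Suppose that $-\Delta_gu=\la^2u$ and $\|u\|_{L^2(\cA)}\le1$. For $B_i\in\cB_i$ and $\chi\in C_0^\infty(\{r>A_0\})$,
\[
\sum_i\kappa_i\|B_iu\|^2\lesssim L,\qquad\kappa_i\|B_iu\|^2\lesssim\frac L{1+i},\qquad\|\chi u\|\lesssim1 .
\]
\end{proposition}

Let $u$ be any solution of $-\Delta_gu=\la^2u$. Cut each shell into boundedly many cells $\alpha$ lying in coordinate charts, and let $u_\alpha$ be $\kappa_\alpha^{1/2}u$ microlocalized to a neighborhood of $\alpha$. Let $\mm_i$ be the sum of $\|u_\alpha\|^2$ over the cells of shell $i$, with $\|u\|_{L^2(\cA)}^2$ added to $\mm_0$. Put $\mm=\sum\mm_i$ and $\mm^*=\max_{i\ge i_*/2}\mm_i$. Then
\begin{equation}\label{tails}
\kappa_i\|B_iu\|^2\lesssim\sum_{j\text{ near }i}\mm_j+O(\hbar_i^\infty)(\mm^*+h^c\mm).
\end{equation}
In each cell we use the \emph{unit coordinates}
\[
\big(y\sqrt{\kappa_\alpha/h},\ \eta/\sqrt{\kappa_\alpha h},\ \theta/\sqrt h,\ \sigma/\sqrt h\big),
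\]
or $(x,\xi)/\sqrt h$ in shell $0$. In them, the Planck constant is $1$ and a unit ball has $g_1$-diameter $O(\hbar^{1/2})$.

Call $G$ \emph{admissible} if it is supported in $S^*M_0\cap\{\hbar\le1\}$ and $|\nabla^kG|\lesssim_k\hbar^{-k/2}\log(2/\hbar)$. We extend $G$ homogeneously of degree $0$. Take cutoffs $\chi_\alpha\ge0$ to the cells such that $\sum\kappa_\alpha\chi_\alpha=|\xi|\kappa$ near $S^*M_0\cap\{\hbar\le1\}$, and set
\[
\cW(G)=\sum_\alpha\langle\Op(\chi_\alpha G)u_\alpha,u_\alpha\rangle .
\]
If $G$ and $\kappa^{-1}HG$ are admissible and supported in $\hbar\lesssim\hbar_i$, then
\begin{equation}\label{inv}
|\cW(\kappa^{-1}HG)|\lesssim\hbar_i^{1/4}\mm^*+h^c\mm .
\end{equation}
Indeed, $\langle[P_h,\Op(G)]u,u\rangle=0$. In unit coordinates, the derivatives of order $k\ge3$ of the symbol of $P_h$ are $O(h\kappa\hbar^{k/2-1})$. So $\frac ih[P_h,\Op(G)]$ has symbol $HG+O(\kappa\hbar^{1/2}\log(2/\hbar))$, and we apply \eqref{tails}. A single quantization is used around each flat orbit. Changes of chart occur only in shell $0$, where they cost $O(h^{1/2}L)$; see \cite[Section 3]{SZ}.

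\begin{lemma}\label{flux}
Fix $e_1>0$. If $i\ne0$ and $b$ has bounded derivatives and is supported in $\{\vr\le\vr_i,\ |e|\ge e_1,\ \hbar\le1\}$, then $\mm_i+|\cW(b)|\lesssim\mm/i$.
\end{lemma}
\begin{proof}
Choose a smooth dilation invariant function $a_0(y,\eta)$, with the sign of $y\eta$, such that $\{q_0,a_0\}\ge0$, and $\{q_0,a_0\}\gtrsim\kappa$ where $|e|\ge e_1/2$. For $i'<i$, let $w(\vr)$ vanish for $\vr\ll\vr_i$, increase across shell $i$, equal $1$ up to shell $i'$, and be cut off there. Since $\{q_0,\vr\}$ has the sign of $y\eta$, the function $\kappa^{-1}\{q_0,a_0w\}$ is nonnegative away from shell $i'$. It is $\gtrsim1$ on shell $i$, and on the part of the intermediate shells where $|e|\ge e_1/2$. If $\tilde k'=k-\bar k$, then $G=a_0w-m\tilde k(\theta)y^{2m-1}\partial_\eta(a_0w)$ satisfies $HG=\{q_0,a_0w\}+O(\kappa\vr)$. By \eqref{inv} and the sharp G\aa rding inequality,
\begin{equation}\label{flux1}
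\mm_i+\sum_{i'<j<i}\tilde\mm_j\lesssim\sum_{|j-i'|\le C}\mm_j+(\vr_{i'}+h^c)\mm+\hbar_i^{1/4}\mm^*,
\end{equation}
where $\tilde\mm_j$ is the part of $\mm_j$ microlocalized near $\{|e|\ge e_1\}$. The last $O(1)$ shells are absorbed by the last term. After averaging over $i'$, the lemma follows once we show that $\mm^*\lesssim\mm/L$.

Suppose instead that $\mm^*=1$ and $\mm/L\to0$ along a sequence. Then \eqref{flux1} gives $\mm_i\lesssim\hbar_i^{1/4}+o(1)$ for $i\ge i_*/2$. Work at an orbit where $\mm^*$ is attained, and put $y=\vr_{i_*}Y$. The part of $\kappa_{i_*}^{1/2}u$ near this orbit is bounded in $L^2$, and a fixed portion of it lies in a bounded region of $(Y,D_Y)$. In any such region, $(D_\theta^2-\la^2)u$ has relative size $O(\vr_{i_*}^{-2})=o(\la)$. So only one mode $e^{in\theta}$ survives, and $\vr_{i_*}^2(\la^2-n^2)$ is bounded. Along a subsequence, this mode converges weakly to some $v\ne0$ with
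\[
-v''-cY^{2m}v=Ev,\qquad c>0,\quad E\in\R .
\]
The weighted masses of $v$ in the shells $|Y|\sim R$ tend to $0$ as $R\to\infty$. However, by the Liouville--Green approximation \cite[Chapter 6]{O}, $v$ is asymptotic to a nonzero combination of $|Y|^{-m/2}\exp(\pm i\int(cY^{2m}+E)^{1/2})$. Hence these masses are $\sim R^{m-1}\int_{|Y|\sim R}|v|^2\sim1$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{obs}}
If $B\in\cB_0$ is microlocalized away from $K$, propagation of singularities gives $\|Bu\|^2\lesssim\|u\|^2_{L^2(\cA)}+O(h^\infty)\mm$. By this, \eqref{tails} and Lemma~\ref{flux}, it suffices to show that $\mm\lesssim L\|u\|_{L^2(\cA)}^2$. Suppose instead that
\[
\mm=1,\qquad\|u\|^2_{L^2(\cA)}=o(1/L)
\]
along a sequence $h\to0$. Let $\mathcal T$ be the Gaussian wave packet transform in unit coordinates, and let $\mu$ be the measure $\sum_\alpha\chi_\alpha|\mathcal Tu_\alpha|^2$. It has mass $\sim1$ and concentrates on $K$. By Lemma~\ref{flux}, $\hbar\to0$ in $\mu$-measure.

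Fix an even $0\le w\in C_0^\infty((-1,1))$ with integral $1$, and put
\[
\Delta_SG=\int w(\tau)\,(G\circ\psi_{\tau+S}-G\circ\psi_{\tau-S})\,d\tau=\kappa^{-1}H\int(w*\mathbf 1_{[-S,S]})(\tau)\,G\circ\psi_\tau\,d\tau .
\]
Writing $d\tau=\kappa\,dt$ shows that these integrals satisfy admissible bounds when $G$ does. So for fixed $S$, if $G$ vanishes unless $\hbar$ is small,
\begin{equation}\label{inv2}
\cW(\Delta_SG)=o(1).
\end{equation}
Here $G$ need only be defined near $K$, since a cutoff contributes $O(L)\,o(1/L)$. We omit this cutoff from the notation.

Define
\[
\sfc(z,t)=\log\big(\hbar(z)^{1/2}D(z,t)\big)=\log\big(h^{1/2}\cJ/\ell(\varphi_tz)\big)+O(1).
\]
By Lemma~\ref{dyn}, up to bounded errors, $\sfc$ increases at a rate $\sim1$ in $\tau$. Let $z_s$ be the first point of the forward orbit of $z$ where $\sfc\ge-s$. This is where a ball of radius $e^s$ in unit coordinates has grown to $g_1$-size one. If the orbit leaves $M_0$ earlier, we write $z_s=\dagger$ and $\vr(\dagger)=\ell(\dagger)=1$. Our test functions are
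\begin{equation}\label{test}
G(z)=\int_0^\infty(\kappa b)(\varphi_tz)\,\zeta(\sfc(z,t)+s)\,dt,\qquad s\gg S.
\end{equation}
Here $b$ has bounded derivatives and is supported over $M_0$. The function $\zeta$ is either a smooth nonincreasing $\zeta_0$, equal to $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, or $\zeta_1(x)=\int_x^\infty\zeta_0$. We use $\zeta_1$ only for $b$ supported over $\mathcal C$. Then $|G|\lesssim\log(2/\hbar)$, and Lemma~\ref{dyn}(d) and a geometric sum give $|\nabla^kG|\lesssim(e^{-s}\hbar^{-1/2})^k$ for $k\ge1$. Thus, in unit coordinates and as $\hbar\to0$,
\begin{equation}\label{der}
|\partial^k\Delta_SG|\le C_{S,k}e^{-ks}+o(1),\qquad k\ge1 .
\end{equation}

\emph{Step 1: less than half of the mass is outgoing at a given scale.} Let $\Phi$ be the sum of $\log\hbar$, cut off where $\hbar\ge e^{-s}$, and the function \eqref{test} with $\kappa b=H\log\hbar$ and $\zeta=\zeta_0$. Where $\hbar$ is small, $\Phi(z)=\log\hbar(z_s)+O(1)$. Let $W(z)\sim S$ be the value of $\log\cJ$ between $\psi_{-S}z$ and $\psi_Sz$, and put $z^\pm=(\psi_{\pm S}z)_s$. By multiplicativity, if $z^+\ne\dagger$,
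\[
\Delta_S\Phi=2\log\frac{\ell(z^-)}{\ell(z^+)}+O(1),\qquad W=\log\cJ(z^-\to z^+)+\log\frac{\ell(z^-)}{\ell(z^+)}+O(1),
\]
with errors independent of $S$ and $s$. Lemma~\ref{dyn}(b) gives $\Delta_S\Phi\le W+O(1)$. This also holds if $z^+=\dagger$, because $\ell\lesssim1$.

Let $E_S^+$ be the set of $z$ whose orbit stays in $\cO$ from $z_{s+CS}$ to $z_{s-CS}$. On $E_S^+$, Lemma~\ref{dyn}(c) gives $\Delta_S\Phi\le-\frac2{a-1}W+O(1)$. By \eqref{der}, we can choose $s=s(S)\ge S^2$ so that $\cW(\Delta_S\Phi)$ and $\int\Delta_S\Phi\,d\mu$ differ by at most $1$ for small $h$. Then \eqref{inv2} yields
\[
\Big(1+\frac2{a-1}\Big)\int_{E_S^+}W\,d\mu\le\int W\,d\mu+O(1).
\]
The same holds, with the same $W$, for the set $E_S^-$ defined by the reversed flow. Since $a<3$, the factor on the left exceeds $2$. Hence there is $c_0>0$ such that, for all large $S$,
\begin{equation}\label{half}
\liminf_{h\to0}\mu\big((E_S^+\cup E_S^-)^c\big)\ge c_0 .
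\end{equation}

\emph{Step 2: symbols which almost annihilate $u$.} Fix a large $S_0$ and a small $e_1$. Let $G_1$ be \eqref{test} with $\zeta=\zeta_1$ and $b\ge0$ a bump function of $r$ supported in $\mathcal C$. Let $G_2$ be \eqref{test} with $\zeta=\zeta_0$ and $b\ge0$ a cutoff equal to $1$ near $\{\vr\le\vr_i,\ |e|\ge e_1\}$.

Moving the starting point from $\psi_{-S_0}z$ to $\psi_{S_0}z$ lowers $\sfc$ at each later point by $\sim S_0$. So the only negative contribution to $\Delta_{S_0}(G_1+G_2)$ comes from the values of $b$ on the initial segment. Near $K$, it is dominated by a function $b'\ge0$ as in Lemma~\ref{flux}, with index $i-C$ and a smaller $e_1$. Thus
\[
\beta=\beta^+_{s,i}=\Delta_{S_0}(G_1+G_2)+b'
\]
satisfies $0\le\beta\lesssim1$, the bounds \eqref{der}, and $\cW(\beta)\lesssim1/i+o(1)$. Moreover, when $\hbar(z)$ is small,
\begin{equation}\label{event}
\begin{gathered}
\beta(z)\gtrsim1\ \text{ if the orbit of $z$ crosses $\mathcal C$ while }\sfc+s\le cS_0,\\
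\text{or meets }\{\vr\le\vr_i,\ |e|\ge e_1\}\text{ while }|\sfc+s|\le cS_0 .
\end{gathered}
\end{equation}

Center the unit coordinates at any points with $\hbar\to0$, and take a local limit of $\beta$. We claim that it is a function of one linear form. If the orbits of the centers leave $M_0$ in bounded $\tau$-time, the limit is constant. Otherwise, by Lemma~\ref{dyn}(a), the pullbacks of the cone $J\dot J\le0$ converge along a subsequence to a line $E^s$, uniformly on bounded sets in unit coordinates. By Lemma~\ref{dyn}(d), the derivatives of $\beta$ along these pullbacks and along $H$ are $O(\log^C(1/\hbar))$ in $g_1$, hence $o(1)$ in unit coordinates. The radial derivative vanishes. So the limit depends only on the symplectic product with $E^s$.

For functions of one linear form, the Moyal product is the pointwise product. The Moyal product is also continuous under bounded local convergence. Therefore, if $\gamma$ is $\chi_\alpha\beta$ or $(C\chi_\alpha\beta-\chi_\alpha^2\beta^2+\e)^{1/2}$, then $\gamma\#\gamma-\gamma^2\to0$ uniformly with all derivatives as $\hbar_\alpha\to0$. Using $\Op(\gamma)^2\ge0$ and letting $\e\to0$, we get
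\begin{equation}\label{kill}
\limsup_{h\to0}\sum_\alpha\|\Op(\chi_\alpha\beta^+_{s,i})u_\alpha\|^2\lesssim1/i .
\end{equation}
The reversed flow gives symbols $\beta^-_{s,i}$ with the same properties.

\emph{Step 3: gaps.} Let $z$ be near $K$ with $\hbar(z)$ small, and let $z'=\varphi_tz\in S^*M_0$ satisfy $|\sfc(z,t)+s|\le1$. We claim that there is a point within distance $O(e^s)$ of $z$, in unit coordinates, at which
\begin{itemize}
\item[(i)] $\beta^+_{s-C(\delta),i}\gtrsim1$ for all $i$, provided $\vr(z')\ge\delta$;
\item[(ii)] $\beta^+_{s,i}\gtrsim1$, provided $z'\notin\cO$ and $\vr(z')\ll\min(\vr_i,\vr_*)$.
\end{itemize}
Take the arc of $g_1$-length $c/D(z,t)$ through $z$ in the fiber of $S^*M$. If one of its orbits leaves $M_0$ before time $t$, we use \eqref{event}. Otherwise, by Lemma~\ref{dyn}(d), $D$ is essentially constant on the arc. Its image under $\varphi_t$ then has $g_1$-length $\sim1$ and points strictly inside the cone $J\dot J\ge0$.

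In case (ii), either $|e(z')|\ge e_*$ or $y\eta<0$ at $z'$. In the latter case, $q_0$ varies by $\gtrsim\vr^{2m}$ along the image. Either way, the image contains a point with $|e|\ge e_1$, and \eqref{event} applies.

In case (i), let $\omega$ be the angle on the arc, so that $\int\partial_t\sfj\,d\omega\gtrsim_\delta1$ at time $t$. Suppose that all these geodesics stay in the interior of $M_0$ until time $t+3R$. The metric pulls back to $dt^2+\sfj^2d\omega^2$, and $\sfj$ is convex and increasing in $t$. So the sector between times $t+R$ and $t+3R$ contains a point at distance $\gtrsim_\delta R$ from its boundary. A shortest path from the image of this point to $\partial M_0$ lifts to a path which leaves the sector. Hence $R\lesssim_\delta1$, and \eqref{event} applies again.

\emph{Step 4: passage to the limit.} By \eqref{kill}, we can list symbols $\beta_1,\beta_2,\dots$ such that the left side of \eqref{kill} for $\beta_n$ is at most $4^{-n}$, and such that, for each sign and each large integer $s$, the symbol $\beta^\pm_{s,i}$ occurs for infinitely many $i$. If $n(h)\to\infty$ slowly, the functions
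\[
\mathcal F_\alpha=|\mathcal Tu_\alpha|^2+\sum_{n\le n(h)}2^n|\mathcal T\Op(\chi_\alpha\beta_n)u_\alpha|^2
\]
satisfy $\sum_\alpha\int\mathcal F_\alpha\lesssim1$. Thus, outside a set of $\mu$-measure at most $c_0/2$,
\begin{equation}\label{good}
\mathcal F_\alpha*\langle\cdot\rangle^{-5}\lesssim|\mathcal Tu_\alpha|^2,\quad\chi_\alpha\gtrsim1,\quad\hbar=o(1),\quad\operatorname{dist}(\cdot,K)=o(1).
\end{equation}
Consider the joint distribution under $\mu$ of the indicators of \eqref{good} and of the sets in \eqref{half}, for $S\in\mathbb N$. Take a weak limit and apply the reverse Fatou lemma. We obtain a subsequence, and points $z=z(h)$ satisfying \eqref{good}, such that for each of infinitely many $S$ we have $z\notin E_S^+\cup E_S^-$ for all small $h$.

Translate $u_\alpha$ in phase space so that $z$ is the origin, and divide by $|\mathcal Tu_\alpha(z)|$. By \eqref{good}, a subsequence converges to a tempered distribution $v\ne0$. The limiting stable and unstable lines lie strictly inside opposite cones, so their symplectic product is nonzero. After a metaplectic transformation, the two linear forms of Step 2 are therefore $x_1$ and $\xi_1$. Letting $h\to0$ and then $i\to\infty$, we obtain limits $\beta_s^\pm$ with derivatives $O(e^{-s})$ such that
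\[
\beta_s^+(x_1)v=0,\qquad\beta_s^-(D_{x_1})v=0 .
\]

We claim that for infinitely many $s$, we have $\beta_s^+\gtrsim1$ at some $x_1=O(e^s)$. Passing to a subsequence, let $\bar\vr(s)=\lim_h\vr(z_s)$. If $\limsup_{s\to\infty}\bar\vr(s)>0$, the claim follows from (i), or from \eqref{event} when $z_s=\dagger$. Suppose that $\bar\vr(s)\to0$. Then any finite number of the points $z_s$ with $s$ large lie, for small $h$, in one passage through $\{\vr<\vr_*\}$. Since $z\notin E_S^+$ for infinitely many $S$, there are points $z'\notin\cO$ at arbitrarily large scales $s$. By the last part of Lemma~\ref{dyn}(c), this is compatible with $\bar\vr(s)\to0$ only if $\vr(z')\to0$. So (ii) applies for every $i$, and the claim follows.

Consequently, $v$ vanishes for $x_1$ in infinitely many disjoint intervals $I_n$ with $|I_n|\sim\operatorname{dist}(0,I_n)\to\infty$. By the same argument for the reversed flow, its Fourier transform in $x_1$ vanishes on an interval. Pair $v$ with a test function of $x_2$, convolve with a compactly supported mollifier, and multiply by a Schwartz function with small spectrum. This gives a nonzero Schwartz function on $\R$ with the same two properties.

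Beurling's gap theorem \cite[Chapter VII]{Ko} states that a finite measure is zero if its Fourier transform vanishes on an interval and the measure itself vanishes on disjoint intervals with $\sum|I_n|^2/(1+\operatorname{dist}(0,I_n)^2)=\infty$. This contradiction proves Proposition~\ref{obs}. \qed

\section{Strichartz estimates}
In this section, $u=U(t)u_0$, where $u_0$ has spectrum in $\{\la/2\le P\le2\la\}$ and $\la\gg1$. We put
\[
\|w\|_{(p)}=h^{1/p}\|w\|_{L^p_tL^q_x(M\times\R)},\qquad
\|w\|_{X_i}^2=\kappa_i\|w\|^2_{L^2_{t,x}}+\frac{\|(hD_t+P_h)w\|^2_{L^2_{t,x}}}{\kappa_ih^2}.
\]
By \cite[Theorem 1.1]{CV}, the cutoff resolvent has boundary values at high energy, and $\|\mathbf 1_{\cA}(-\Delta_g-\la^2\pm i0)^{-1}\mathbf 1_{\cA}\|\lesssim\la^{-1}$ if $R_0$ is large. Kato's theorem gives $u\in L^2_tL^2_{\rm loc}$ and $\|u\|_{L^2(\cA\times\R)}\lesssim\|u_0\|$. Applying Proposition~\ref{obs} to the Fourier transform of $u$ in $t$, we get
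\begin{equation}\label{smooth}
\frac1L\sum_i\kappa_i\|B_iu\|^2_{L^2_{t,x}}+\sup_i\frac{1+i}L\kappa_i\|B_iu\|^2_{L^2_{t,x}}+\|\chi u\|^2_{L^2_{t,x}}\lesssim\|u_0\|^2
\end{equation}
for $\chi\in C_0^\infty(\{r>A_0\})$. In particular, compactly supported $O(h^\infty)$ errors are negligible for all time, and we omit them.

Fix $A_0<A_1<A$. Let $\cB_i^0\subset\cB_i$ consist of the operators whose symbols do not depend on $\theta$ if $i\ne0$, and of those supported in $r<A_1$ if $i=0$. The main estimate is
\begin{equation}\label{goal}
\sum_i\|B_iu\|_{(p)}^2\lesssim\|u_0\|^2,\qquad B_i\in\cB^0_i,\quad3<p\le4 .
\end{equation}
For a small $\e>0$, we call a shell \emph{deep} if $\vr_i\le h^\e$ and \emph{shallow} otherwise. On a deep shell, \eqref{smooth} has no logarithmic loss.

We recall the decoupling theorem of Bourgain and Demeter \cite{BDe}. If $\hat w$ is supported in the $\delta^2$-neighborhood of a compact piece of a paraboloid in $\R^{n+1}$, and $w_\nu$ are its pieces over $\delta$-caps, then
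\[
\|w\|_{q}\lesssim_{\e_1}\delta^{-\e_1}\Big(\sum_\nu\|w_\nu\|_q^2\Big)^{1/2},\qquad q=\tfrac{2(n+2)}n,\quad\e_1>0.
\]
It also holds on cubes of side $\delta^{-2}$, with rapidly decreasing weights on the right. For $n=1$ and $q=4$, the inequality holds without loss by biorthogonality \cite{F}.

\subsection{Long time estimates}
We use the semiclassical calculus in two settings. In the first, the reference shell is shell $0$ and $\hbar=h$. In the second, it is a shell $i\ne0$, $\hbar=\hbar_i$, and $\sigma$ is close to some $\sigma_0\sim1$. We then substitute $y=\vr_iY$, $\theta=\sigma_0t+\vr_i\Theta$, $t=t'/\kappa_i$ and conjugate by $e^{i(\sigma_0\theta-\sigma_0^2t/2)/h}$. The equation becomes a Schr\"odinger equation with Planck constant $\hbar$ and Hamiltonian
\[
\tfrac12(\xi_Y^2+\xi_\Theta^2)+\tfrac12\vr_i^{-2m}(F^{-2}-1)(\sigma_0+\vr_i^m\xi_\Theta)^2 .
\]
It is smooth in the phase space variables, uniformly in $t'$.

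Let $\Lambda$ be a small power of $1/\hbar$. A symbol is \emph{tame} if, in these variables, the momenta and $Y$ are $O(\Lambda^C)$ on its support and its derivatives of order $k$ are $O(\Lambda^{C(k+1)})$. Here $C$ does not depend on the small power. We only follow orbit segments in $M_0$ of $\tau$-length $O(1+\log\Lambda)$ which start within $O(1+\log\Lambda)$ shells of the reference shell. By Lemma~\ref{dyn}, their duration and the derivatives of the flow obey tame bounds. So each step of the calculus gains $\hbar\Lambda^C$. In particular, Egorov's theorem holds: the Heisenberg equation has a tame solution $b\circ\varphi_t+O(\hbar\Lambda^C)$, up to a compactly supported error $O(\hbar^\infty)$.

\begin{lemma}\label{kernel}
Let $b$ be bounded and tame. Up to $O(\hbar^\infty)$ in the rescaled variables, the kernel of $U(t)\Op(b)$ at $(x,x')$ is a sum, over the orbits which start in $\operatorname{supp}b$ above $x'$ and reach $x$ at time $t$, of terms of size
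\[
O\big(h^{-1}|t\,\sfj|^{-1/2}\big).
\]
For rescaled times smaller than $\hbar^{3/4}$, we also assume that the Fourier transform of $b$ in the momenta is bounded in $L^1$.
\end{lemma}
\begin{proof}
For rescaled times up to $\Lambda^{-C}$, we use the standard WKB parametrix as in \cite{BGT}. Below $\hbar^{3/4}$, its phase can be replaced by a nondegenerate quadratic function of the momenta, and the extra assumption gives the bound. Above $\hbar^{3/4}$, stationary phase applies. It gives $h^{-1}e^{id_g(x,x')^2/2ht}(b_0+\hbar b_1+\cdots)$, with $|b_0|\lesssim|t\,\sfj|^{-1/2}$.

We continue this expression on the universal cover of $M_0$ by solving the transport equations. Since $|\sfj|\ge|t|$, the inverse of the exponential map obeys tame bounds on the support, and $b_k$ exceeds the bound for $b_0$ by at most $\Lambda^{Ck}$. Duhamel's formula and Sobolev embedding control the remainder. Finally, we sum over the deck transformations.
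\end{proof}

\begin{lemma}\label{TT}
Let $a_i$ be $O(\log\Lambda)$ bounded tame symbols. Let $\omega\ge0$ have a tame square root, with $\|\Op(\omega^{1/2})u\|_{L^2_{t,x}}\lesssim\|u_0\|$. Suppose that each backward orbit from $\operatorname{supp}a_i$ reaches $\int\omega\,dt=1$ along a segment as above. Then, for $p>2$ and $\Lambda$ a small enough power of $1/\hbar$,
\[
\sum_i\|\Op(a_i)u\|_{(p)}^2\lesssim(1+\|\cK\|_{(p)})\|u_0\|^2 .
\]
Here $\|\cK\|_{(p)}$ is $h^{2/p}$ times the $\ell^2L^{p'}_tL^{q'}_x\to\ell^2L^p_tL^q_x$ norm of the matrix of convolutions in time with $\cK_{i'i}(t)=U(t)\Op(b_t)$, where $b_t$ is tame and
\begin{equation}\label{bt}
b_t=(a_{i'}\circ\varphi_t)\,\bar a_i\,\Psi\Big(\int_0^t\omega\circ\varphi_s\,ds\Big)+O(\hbar\Lambda^C),\qquad\Psi\in C_0^\infty((-1,1)).
\end{equation}
The lower order terms are supported where the leading term is.
\end{lemma}
\begin{proof}
Take a smooth $\zeta$ equal to $1$ on $(-\infty,1/4]$ and $0$ on $[3/4,\infty)$, and put
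\[
c_{i,s}=-(a_i\circ\varphi_s)\,\zeta'\Big(\int_0^s\omega\circ\varphi_{s'}\,ds'\Big)\,\omega^{1/2}.
\]
Then $a_i=\int_0^\infty(c_{i,s}\omega^{1/2})\circ\varphi_{-s}\,ds$. By Egorov's theorem,
\begin{equation}\label{repr}
\Op(a_i)u(t)=\int_0^\infty U(s)\Op(c_{i,s})\Op(\omega^{1/2})u(t-s)\,ds+R_i(t).
\end{equation}
In the rescaled variables, $\|R_i(t)\|$ is at most $\hbar\Lambda^C$ times a time average of a local norm of $u$. This norm is taken near the flat orbit in the second setting, and over $M_0$ in the first. By \eqref{smooth} and $\kappa_i\hbar_i\lesssim\kappa_{i_*}$, it is $O(\hbar^{-1/2})\|u_0\|$ in $L^2$ of time, and hence $O(\hbar^{-1/p})\|u_0\|$ in $L^p$. After inserting a tame cutoff on the left, Bernstein's inequality gives $\|R_i\|_{(p)}\lesssim\hbar^{1-2/p}\Lambda^C\|u_0\|$, which is acceptable.

We apply the $TT^*$ argument to the operator acting on $\Op(\omega^{1/2})u$ in \eqref{repr}. Egorov's theorem gives \eqref{bt}, with $\Psi(x)=\int\zeta'(x+v)\zeta'(v)\,dv$.
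\end{proof}

For an interval $I$, let $\chi_I$ be a smooth cutoff to $hD_\theta\in I$, and let $u_{0,I}=\mathbf 1_{3I}(hP)u_0$. If $i\ne0$, $B\in\cB_i$ and $|I|\gtrsim\vr_i^m$, then by ellipticity $\chi_IBu$ depends only on $u_{0,I}$, up to $O(h^\infty)$. If $|t||I|\ll1$, all the orbits near the flat orbit with $\sigma\in I$ which join two given points in time $t$ have the same winding number. So the sum in Lemma~\ref{kernel} has one term. By interpolation with the $L^2$ bound and Lemma~\ref{dyn}(b), the $L^{q'}\to L^q$ norm is then
\begin{equation}\label{disp}
O\big((h|t|)^{-2/p}e^{-c\tau}\big)
\end{equation}
if the contributing segments have $\tau$-length at least $\tau$. Taking $\Lambda=1$, the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{win1}
\|\mathbf 1_{|t|\le C/\kappa_i}\chi_IBu\|_{(p)}\lesssim\|u_{0,I}\|,\qquad B\in\cB_i,\quad|I|\sim\vr_i^m,\quad p>2 .
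\end{equation}

Now let $j$ be a deep shell, $\Lambda=\hbar_j^{-\e'}$ with $\e'\ll\e$, and $\mathcal G=\{i:|i-j|\le\log\Lambda\}$. For $\max_{\mathcal G}\vr_i^m\lesssim|I|\lesssim\Lambda^C\vr_j^m$, we claim that
\begin{equation}\label{win2}
\sum_{i\in\mathcal G}\|\chi_IB_iu\|^2_{(p)}\lesssim\|u_{0,I}\|^2,\qquad B_i\in\cB_i,\quad p>2 .
\end{equation}
For the single term $i=j$, the same proof allows $|I|\sim\vr_j^m$. Bernstein's inequality and \eqref{smooth} handle the $O(\hbar_j^\infty)$ tails of the symbols, as well as the case $\hbar_j\sim1$. Otherwise we use Lemma~\ref{TT} with $\omega=\kappa/\log\Lambda$, cut off to $|i-j|\le C\log\Lambda$ and to a neighborhood of $I$. Its hypothesis follows from \eqref{smooth}, since these shells have $i\gtrsim L$. We have $|t||I|\lesssim\Lambda^C\vr_j\ll1$ and $\tau+1\gtrsim|i-i'|$. So \eqref{disp} gives $\|\cK_{i'i}\|_{(p)}\lesssim e^{-c|i-i'|}$, and Schur's test proves \eqref{win2}.

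\subsection{Estimate on one shell}
\begin{lemma}\label{shell}
Let $i\ne0$, $B\in\cB_i^0$ and $3<p\le4$. Put $w=\vartheta(\kappa_it)Bu$ with $\vartheta\in C_0^\infty(\R)$; if the shell is deep, $\vartheta\equiv1$ is also allowed. For $\Gamma\ge1$,
\[
\|w\|_{(p)}^2\lesssim\sum_{|I|\sim\Gamma\vr_i^m}\|\chi_Iw\|_{(p)}^2+\Gamma^{-c}\|u_0\|^2,
\]
where the $\chi_I$ form a partition of unity. In particular, $\|w\|_{(p)}\lesssim\|u_0\|$.
\end{lemma}
\begin{proof}
Let $\delta=\vr_i^m$ and $w_I=\chi_Iw$. We apply a Whitney decomposition to $w^2$, as in \cite{TVV}. It suffices to consider intervals $I,I'$ of length $\gamma\delta$, with $1\le\gamma\lesssim\delta^{-1}$, separated by a large fixed multiple of their length, and to show that
\begin{equation}\label{bil}
h^{2/p}\|w_Iw_{I'}\|_{L^{p/2}_tL^{q/2}_x}\lesssim\gamma^{-c}\|u_{0,I}\|\,\|u_{0,I'}\|.
\end{equation}
We prove this for $p=4$, prove the bound with $\gamma^{\e_1}$ in place of $\gamma^{-c}$ for $p=3$, and interpolate. Normalize $\|u_{0,I}\|=\|u_{0,I'}\|=1$.

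\emph{The case $p=4$.} We use an interaction estimate of the type in \cite{PV}. Since $[P_h,\chi_IB]=O(h\kappa_i)$, unitarity or \eqref{smooth} gives $\|w_I\|_{X_i}\lesssim1$. Up to $O(h^\infty)$, we may assume that $w_I$ is supported in $|y|\lesssim\vr_i^{1/2}$, where $F^{-2}=1+O(\delta)$. Put
\[
n_I=\int|w_I|^2dy,\qquad j_I=\operatorname{Re}\int F^{-2}\,\overline{w_I}\,hD_\theta w_I\,dy .
\]
Then $\partial_tn_I+\partial_\theta j_I=O(1)$ in $L^1_{t,\theta}$. If $\sigma_I$ is the center of $I$, frequency localization gives $|j_I-\sigma_In_I|\lesssim\gamma\delta\,(n_I*\nu)$, for a probability measure $\nu$ in $\theta$.

Let $\mathsf s$ be the periodic sawtooth function, whose derivative is $2\pi$ times the Dirac mass minus $1$. We differentiate $\iint\mathsf s(\theta'-\theta-\theta_0)n_I(\theta)n_{I'}(\theta')\,d\theta\,d\theta'$ in $t$ and integrate over $\R$. For $\mathcal M=\sup_{\theta_0}\iint n_I(t,\theta)n_{I'}(t,\theta+\theta_0)\,d\theta\,dt$, we find
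\[
|\sigma_I-\sigma_{I'}|\,\mathcal M\lesssim\gamma\delta\,\mathcal M+1+|\sigma_I-\sigma_{I'}|/\kappa_i .
\]
The first term on the right is absorbed, so $\mathcal M\lesssim(\gamma\delta)^{-1}+\kappa_i^{-1}$. The same holds with $\delta^{-1}hD_yw_I$ in place of $w_I$. By the Sobolev inequality in $y$,
\[
h\|w_Iw_{I'}\|_{L^2}^2\lesssim\delta\big((\gamma\delta)^{-1}+\kappa_i^{-1}\big)=\gamma^{-1}+\vr_i\lesssim\gamma^{-1/m}.
\]

\emph{The case $p=3$.} Let $\mathcal D=hD_t+\frac12h^2D_\theta^2$, and call the size of its symbol the \emph{modulation}. Suppose first that $v$ has modulation $\lesssim\delta_1^2$ and $\sigma\in I$. Let $v_J$ be its pieces over intervals of length $\delta_1$. On each time interval of length $h\delta_1^{-2}$, we use H\"older's inequality to pass from $L^3_t$ to $L^6_t$. We then apply the rescaled $L^6_{t,\theta}$ decoupling inequality for each $y$. After a Galilean transformation, $v_J$ has time frequencies $O(\delta_1^2/h)$, so Bernstein's inequality in $t$ reverses the H\"older step. By Minkowski's inequality,
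\[
\|v\|_{(3)}^2\lesssim(1+|I|/\delta_1)^{\e_1}\sum_J\|v_J\|_{(3)}^2 .
\]
Since $B$ commutes with $D_\theta$, the function $w'=\delta^{-2}\mathcal Dw$ is a sum of terms like $w$, with operators in $\cB_i$. Apply the last inequality with $\delta_1=2^k\delta$ to the part of $w_I$ of modulation $\sim4^k\delta^2$, or $\lesssim\delta^2$ if $k=0$. For $k\ge1$, passing to $w'$ gains $4^{-k}$ in norm, while subdividing into intervals of length $\delta$ costs $2^{k/2}$. The multipliers involved have uniformly integrable kernels. By \eqref{win1} or \eqref{win2} and orthogonality, $\|w_I\|_{(3)}^2\lesssim\gamma^{\e_1}$.

This proves \eqref{bil}. The last assertion follows by taking $\Gamma=1$.
\end{proof}

Duhamel's formula on time intervals of length $1/\kappa_i$ now gives
\begin{equation}\label{Xi}
\|Bv\|_{(p)}\lesssim\|v\|_{X_i},\qquad B\in\cB_i^0,\quad3<p\le4 .
\end{equation}
For $B\in\cB_0$, this holds for all $p>2$ by \cite{BGT}.

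\subsection{Estimate on the deep shells}
Let $\mathcal G_l$ be the set of deep shells, around one orbit, with $2^l\le1+\log(1/\hbar_i)<2^{l+1}$. It is covered by boundedly many groups $\mathcal G$. On each group, we apply Lemma~\ref{shell} with common intervals $I$ and $\Gamma\ge\Lambda$, and then \eqref{win2}. Since $\Lambda^{-c}\log\Lambda\lesssim1$,
\begin{equation}\label{group}
\sum_{i\in\mathcal G_l}\|B_iu\|^2_{(p)}\lesssim\|u_0\|^2 .
\end{equation}
For any fixed $\e_2>0$, the deep shells with $\hbar_i\le h^{\e_2}$ lie in boundedly many $\mathcal G_l$. So it remains to sum over $\hbar_i\ge h^{\e_2}$. We take $\e_2$ so small that $\vr_i\le\hbar_i$ and $\hbar_i^{-1}\vr_i^{2m}\ll h$ for these shells.

Let $u_0^l$ be the spectral projection of $u_0$ to the set where
\[
\hbar_i^{9/10}\le h\operatorname{dist}(P,\mathbb Z)\,\vr_i^{-2m}\le\hbar_i^{-1}\quad\text{for some }i\in\mathcal G_l .
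\]
We have $\vr_i^{2m}\sim\vr_{i_*}^{2m}\hbar_i^{-2m/(m+1)}$ and $2m/(m+1)>9/10$. So these sets have bounded overlap, and $\sum_l\|u_0^l\|^2\lesssim\|u_0\|^2$. Normalize $\|u_0\|=1$. By \eqref{group}, it suffices to show that $w=B_iU(t)(u_0-u_0^l)$ satisfies $\|w\|_{(p)}\lesssim\hbar_i^c$ for $i\in\mathcal G_l$. By interpolation with Lemma~\ref{shell}, we may take $p=4$. We drop the index $i$.

Bourgain's $X^{0,3/8}\subset L^4$ estimate on the circle \cite{B} says that a function $v$ of modulation $\lesssim\nu\vr^{2m}$, where $\nu\ge\hbar$, satisfies
\begin{equation}\label{bourgain}
\|v\|_{(4)}\lesssim\nu^{3/8}\hbar^{-1/4}N(v),\qquad N(v)=\kappa^{1/2}\vr^{1/4}\|v\|_{L^4_yL^2_{t,\theta}} .
\end{equation}
By construction, $w=w_1+w_2$, where $w_1$ has modulation $\lesssim\hbar^{9/10}\vr^{2m}$ and $w_2$ has modulation $\gtrsim\hbar^{-1}\vr^{2m}$. By \eqref{smooth}, $\kappa^{1/2}\|\mathcal Dw\|_{L^2}\lesssim\vr^{2m}$. So $\kappa^{1/2}\|w_2\|_{L^2}\lesssim\hbar$, and by the Sobolev inequality in $y$ the part of $w_2$ of modulation $\sim\nu\vr^{2m}$ has $N\lesssim\hbar^{-1/4}\nu^{-1}$. Summing \eqref{bourgain} over dyadic $\nu\gtrsim\hbar^{-1}$ gives $\|w_2\|_{(4)}\lesssim\hbar^{1/8}$.

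Next, project the equation for $w$ to low modulation. The term $(k(\theta)-\bar k)w_1$ disappears, because it has modulation $\gtrsim h$. With $y=\vr Y$, we are left with
\[
\kappa^{1/2}\big\|\big(\hbar^2D_Y^2-\bar k(hD_\theta)^2Y^{2m}\big)w_1\big\|_{L^2}\lesssim\hbar^{9/10}.
\]
For fixed frequencies in $(t,\theta)$, this is an ordinary differential operator $Q$, and $\xi_Y\ne0$ on its characteristic set in the shell. Factorization and the energy estimate in $Y$, as in \cite{KTZ}, give $\|v\|_{L^\infty_Y}^2\lesssim\|v\|^2+\hbar^{-1}\|v\|\|Qv\|$ for $v$ microlocalized in the shell. Hence $N(w_1)\lesssim\hbar^{-1/40}$, and \eqref{bourgain} gives $\|w_1\|_{(4)}\lesssim\hbar^{1/16}$. This proves \eqref{goal} for the deep shells.

\subsection{Estimate on the shallow shells}
We apply Lemma~\ref{TT} in the first setting, with $\Lambda=h^{-\e}$ and $a_i$ the symbols of the $B_i$. We take $\omega^{1/2}=\kappa^{1/2}((\e L)^{-1/2}+\chi_{\mathcal C})$, cut off where $\vr\le h^{C\e}$ and outside $M_0$. Here $\chi_{\mathcal C}\ge0$ is supported in $\{A_1<r<A\}$ and is so large that $\int\omega\,dt\ge1$ on every crossing of this collar. The hypothesis of the lemma follows from \eqref{smooth}.

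Split $\cK_{i'i}=\sum_{n\in\mathbb Z}\cK^n_{i'i}$ by inserting in $b_t$ a smooth cutoff to $\int_0^t\kappa\circ\varphi_s\,ds=n+O(1)$. Only terms with $|i-i'|\lesssim1+|n|$ occur. By Schur's test, it suffices to prove $\|\cK^n_{i'i}\|_{(p)}\lesssim e^{-c|n|}$. This follows by interpolating the two bounds
\begin{equation}\label{two}
\|\cK^n_{i'i}\|_{(p)}\lesssim1\quad(3<p\le4),\qquad\|\cK^n_{i'i}\|_{(4)}\lesssim e^{-c|n|}.
\end{equation}

For a fixed initial point, the symbol of $\cK^n_{i'i}$ is supported in a set of times of measure $O(1/\kappa_{i'})$. For a fixed final point, the measure is $O(1/\kappa_i)$. Insert the corresponding microlocal cutoffs on the two sides and use the Cauchy--Schwarz inequality. This bounds the $L^2_{t,x}$ operator norm by $C(\kappa_i\kappa_{i'})^{-1/2}$.

Composing with $hD_t+P_h$ on the left applies $h\partial_t$ to the symbol, up to a constant. Composing on the right applies $h(\partial_t-H)$, to leading order. By \eqref{bt}, these operations produce factors $O(h\kappa_{i'})$ and $O(h\kappa_i)$, also when both are applied. So $\cK^n_{i'i}:X_i^*\to X_{i'}$ is uniformly bounded. Then \eqref{Xi} and its dual give the first bound in \eqref{two}. If $Z=\emptyset$, they give it for all $p>2$.

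For the second bound we may assume $|n|\gg1$. Let $c_1$ be a small constant.

\emph{The case $|n|\le c_1i$.} The segments stay near one flat orbit. Let $\delta=e^{C|n|}\vr_i^m$. Functions in the range of $\cK^n_{i'i}$ or of its adjoint have modulation $\lesssim\delta^2$. We apply the lossless $L^4_{t,\theta}$ decoupling inequality on both sides. This reduces matters to $\chi_{I'}\cK^n_{i'i}\chi_I$ with $|I|=|I'|=\delta$, which is negligible unless $I$ and $I'$ are $O(\delta)$ apart. Since $|t|\delta\le e^{C|n|}\vr_i\ll1$, the bound follows from \eqref{disp}.

\emph{The case $|n|>c_1i$.} Now $1\lesssim|t|\le e^{C|n|}$, and the flow has Lipschitz constant at most $e^{C|n|}$ in ordinary coordinates. Let $\delta=e^{-C_1|n|}$ with $C_1\gg C$. Then $\delta\ge h^{1/10}$ if $\e$ is small. In each chart, divide space-time into cubes $Q$ of side $h\delta^{-2}$, and let $A_\nu$ be smooth cutoffs of $hD_x$ to squares of side $\delta$.

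On each $Q$, a function $w$ in the range of $\cK^n_{i'i}$ or of its adjoint has semiclassical frequencies within $\delta^2$ of the paraboloid obtained by freezing the metric. Decoupling gives
\[
\|w\|_{L^4}\lesssim\delta^{-\e_1}\|(A_\nu w)_\nu\|_{Y_4},\qquad Y_q=\ell^q_Q\,\ell^2_\nu\,L^q(Q).
\]
So, at the cost of $\delta^{-2\e_1}$, it suffices to bound the matrix $(A_{\nu'}\cK^n_{i'i}A_\nu^*)$ from $Y_{4/3}$ to $Y_4$. We split it into $O(|n|)$ pieces with $|t|\sim T$.

By orthogonality, each piece has norm $O(T)$ on $Y_2$. Now fix two cubes. Two contributing orbits from one cube to the other whose initial momenta lie in the same square stay within $\delta e^{C|n|}\ll1$ of each other. So they lift to geodesics joining the same pair of lifted cubes. As $|\sfj|\ge|t|$, their momenta then differ by much less than $\delta$ at both ends, and they coincide if their endpoints do. The same holds with the two ends exchanged. Thus, for this pair of cubes, each row and column of the matrix has $O(1)$ nonnegligible entries, each given by one term in Lemma~\ref{kernel}. By Lemma~\ref{dyn}(b), the norm from $Y_1$ to $Y_\infty$ is $O((hT)^{-1}e^{-c|n|})$.

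Interpolation gives the norm $O(h^{-1/2}e^{-c|n|/2})$ from $Y_{4/3}$ to $Y_4$. Choosing $\e_1\ll c/C_1$ proves \eqref{two}, and hence \eqref{goal}.

\subsection{Proof of Theorem~\ref{main}}
By interpolation with unitarity, we may assume $p\le4$. Let $\chi\in C_0^\infty(\{r<A_1\})$ equal $1$ near $\{r\le A_0\}$. Then $\chi u=\sum_iB_iu$ with $B_i\in\cB_i^0$.

For $i\ne0$, split the symbol of $B_i$ into a part where $|y|\sim\vr_i$ and a part where $|\eta|\sim\vr_i^m$. Modulo $\hbar_i\cB_i^0$, the outputs of the first kind have boundedly overlapping supports, and those of the second kind have lacunary frequencies in $y$. The errors are summable because $\sum\hbar_i\lesssim1$. The Littlewood--Paley inequality in $y$ and \eqref{goal} therefore give $\|\chi u\|_{(p)}\lesssim\|u_0\|$. For $\chi\in C_0^\infty(\{r>A_0\})$, the same bound follows from \eqref{smooth} and \eqref{Xi} with $i=0$.

Mizutani \cite[Theorem 1.1]{M} proved, with no assumption on the trapped set, that \eqref{stri} holds for $(1-\chi)e^{-it\Delta_g}u_0$ when $\chi\in C_0^\infty(M)$ equals $1$ on a large compact set. After rescaling time, we obtain \eqref{stri} for data in each high dyadic frequency band. Bounded frequencies are handled by Sobolev embedding. We conclude with the Littlewood--Paley inequality \cite[Lemma 4.1]{HSTZ}, which gives $\|v\|_q\lesssim(\sum_k\|\beta_k(P)v\|_q^2)^{1/2}+\|v\|_2$ for $2\le q<\infty$ and a dyadic partition of unity $\beta_k$. If $Z=\emptyset$, only shell $0$ is present, and the proof applies to every $p>2$. \qed

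\begin{remark}
Take a surface of revolution with $F^{-2}=1-y^{2m}$ near $y=0$. Consider data $\phi(y/\vr)e^{in\theta}v(\theta)$, where $v$ is a trigonometric polynomial of degree $N$, $n=N^3$ and $\vr=n^{-1/(m+1)}$. For $|t|\le c\vr^2$, the two variables separate up to an error $O(N^{-2})$ in $L^2$. So \eqref{stri} implies $\|e^{it\partial_\theta^2}v\|_{L^p([0,c\vr^2];L^q)}\lesssim\vr^{1/p}\|v\|_2$. Adding such intervals gives
\[
\|e^{it\partial_\theta^2}v\|_{L^p([0,1];L^q(\mathbb S^1))}\lesssim N^{\frac3{p(m+1)}}\|v\|_2 .
\]
Thus Theorem~\ref{main} for a pair $(p,q)$ implies this periodic estimate with an arbitrarily small power of $N$. For $q\le6$, that follows from \cite{B}. We are not aware of a proof for any $q>6$, that is, $p<3$.
\end{remark}

\subsection{Proof of Theorem~\ref{counter}}
Let $g=dy^2+F(y)^2d\theta^2$ on $\R\times\mathbb S^1$, where $F$ is even and convex, equals $1+e^{-1/y^2}$ near $0$, and is affine for large $|y|$. Put $V=1-F^{-2}$. On the mode $e^{in\theta}$, the operator $-\Delta_g$ is $n^2-\partial_y^2-n^2V$ plus a bounded potential. For a large integer $\la$, define $d\to0$ by $\la^2V(d)=d^{-6}$. Let $|n-\la|\le1/d$, $y=dY$, and $H_n=-\partial_Y^2-d^2n^2V(dY)$.

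Fix $E$ with $\operatorname{Im}E>0$, and let $v$ be the solution of $H_nv=Ev$ which decays as $Y\to+\infty$. With $Y=1+d^2s$, the equation is $v_{ss}+(\mathcal V+d^4E)v=0$. Here $\mathcal V\to e^{2s}$ locally smoothly, and $\mathcal V\lesssim e^{2s}$ for $0\le Y\le1$. A direct computation gives
\[
\int_{s_0}^\infty|\mathcal V^{-1/4}(\mathcal V^{-1/4})''|\,ds\lesssim e^{-s_0}+o(1)
\]
for fixed $s_0\ge0$, and likewise for $\mathcal V+d^4E$. By the Liouville--Green approximation, a multiple of $v$ converges locally to the Hankel function $H_0^{(1)}(e^s)$, which is asymptotic to $2is/\pi$ as $s\to-\infty$. The Volterra equation on $0\le Y\le1$ then shows that $d^2$ times this multiple converges to a nonzero multiple of $\sin(\sqrt E(Y-1))$.

Hence the Green function of $H_n$ converges on $(-1,1)$ to the Dirichlet Green function. The spectral measure of $\phi=\mathbf 1_{[-1,1]}\cos(\pi Y/2)$ therefore tends to the Dirac mass at $\pi^2/4$. So $e^{itH_n}\phi-e^{it\pi^2/4}\phi\to0$ in $L^2$, uniformly in $n$ and for bounded $t$.

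Fix a large $R$, let $N=\lfloor c/(d\sqrt R)\rfloor$, and let $u_0$ be the normalization of $\phi(y/d)\sum_{0\le n-\la<N}e^{in\theta}$. For $0\le t\le Rd^2$, the bounded potential is negligible and $tN^2\le c^2$. So a fixed part of the mass of the solution stays in a moving set of area $O(d/N)$. By H\"older's inequality, the left side of \eqref{stri} is
\[
\gtrsim(Rd^2\cdot N/d)^{1/p}\sim R^{1/(2p)}
\]
for large $\la$. Since $R$ is arbitrary, \eqref{stri} fails. \qed

\section{Spectral Projection Estimates}
We now prove Theorem~\ref{spec}. Put $\mu=\frac12-\frac2q$. We have $\mathbf 1_{[\la,\la+\delta]}(P)u_0=\int_\la^{\la+\delta}u_\nu\,d\nu$, where $-\Delta_gu_\nu=\nu^2u_\nu$, and $\int_\la^{\la+\delta}\|u_\nu\|_{L^2(\cA)}^2d\nu\lesssim\|u_0\|^2$ by \cite{CV}. So \eqref{specest} follows if
\[
\|\chi u\|_{L^q}\lesssim h^{-\mu}
\]
for $u$ as in Proposition~\ref{obs}. The estimate of Sogge \cite{S}, in the form given in \cite{KTZ}, says that compactly microlocalized $v$ satisfy
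\begin{equation}\label{sogge}
\|v\|_q\lesssim h^{-\mu}\big(\|v\|+h^{-1}\|(P_h-\tfrac12)v\|\big),\qquad q\ge6 .
\end{equation}
This handles compact subsets of $\{r>A_0\}$. For asymptotically Euclidean ends, the bound outside a large compact set is proved in \cite[Subsection 3.3]{Z} for $6\le q<\infty$, with no curvature assumption.

\subsection{Estimate on the shallow shells}
Apply \eqref{repr} to $e^{-it/2h}u$, with $\omega$ as in Subsection 3.4 and a single symbol, the sum of those of the shallow shells. Proposition~\ref{obs} gives $\|\Op(\omega^{1/2})u\|\lesssim1$ and $\|u\|_{L^2(M_0)}\lesssim h^{-1/2+c}$. So the remainder is $O(h^{-\mu})$ in $L^q$ if $\e$ is small. By the $TT^*$ argument, we need
\[
\Big\|\int e^{it/2h}U(t)\Op(b_t)\,dt\Big\|_{L^{q'}\to L^q}\lesssim h^{-2\mu}.
\]
The part with $|t|\lesssim1$ remains bounded on $L^2$ after composing with $h^{-1}(P_h-\frac12)$ on either or both sides, as in Subsection 3.4. So \eqref{sogge} applies to it.

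For $|t|\gtrsim1$, the orbits in Lemma~\ref{kernel} are $\Lambda^{-C}$-separated, so there are $O(\Lambda^C)$ of them. Stationary phase in $t$ bounds the kernel by $h^{-1/2}\Lambda^C$, and the $L^2$ norm is $O(\Lambda^C)$. Interpolation gives $h^{-(1/2-1/q)}\Lambda^C$, which is $O(h^{-2\mu})$ for $q>6$ and small $\e$.

\subsection{Estimate on the deep shells}
Let $w=B_iu$ with $B_i\in\cB_i^0$, and put $T=1/\kappa_i$. By Proposition~\ref{obs} and factorization of $P_h-\frac12$,
\[
\|w\|+\frac Th\big\|\big(hD_\theta-\Op(F\sqrt{1-\eta^2})\big)w\big\|\lesssim T^{1/2}.
\]
Regard $\theta\in[0,T]$ as time. After rescaling, this is a one-dimensional semiclassical dispersive equation on a unit time interval. The energy estimate and the $L^6$ Strichartz estimate, which is proved as in \eqref{win1}, give
\[
\sup_\theta\|w\|_{L^2_y}^2\lesssim T,\qquad\int_0^T\|w\|_{L^6_y}^6\,d\theta\lesssim h^{-1}T^3 .
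\]
By periodicity, $\|w\|_6^6\lesssim h^{-1}T^2$. By the Sobolev inequality in $y$, $\|w\|_\infty^2\lesssim T\vr_i^m/h=\vr_i/h$. Hence
\[
\|w\|_q^q\lesssim h^{-q\mu}\vr_i^{(q-4m-2)/2},
\]
and the norms $\|B_iu\|_q$ sum to $O(h^{-\mu})$ when $q>4m_*+2$. This proves \eqref{specest}.

\subsection{Sharpness}
Take a flat geodesic with $m=m_*$, and let $w=e^{in\theta}\phi(y/\vr)$, where $\phi$ is an even bump function and $\vr=n^{-1/(m+1)}$. If the geodesic is not simple and two-sided, we push $w$ forward from its normal bundle. Then $\|(\Delta_g+n^2)w\|\lesssim\vr^{-2}\|w\|$. So most of the mass of $w$ lies in a spectral window of length $\delta\sim n^{-1}\vr^{-2}$ around $n$. Since $w$ is supported in a set of area $O(\vr)$, H\"older's inequality and \eqref{specest} give $\vr^{1/q-1/2}\lesssim n^{\mu}\delta^{1/2}$. This forces $q\ge4m_*+2$, and completes the proof of Theorem~\ref{spec}. \qed

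\end{document}
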